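\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PDG}{\mathcal{PDG}^+}
\newcommand{\R}{\mathbb{R}}

\title{Local boundedness in parabolic De Giorgi classes with nonstandard growth:
one iteration for all ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ciani, Henriques, Savchenko and Skrypnik proved local boundedness for a
parabolic De Giorgi class with doubly nonlinear, anisotropic, $(p,q)$ growth. We give a
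short proof in which the super-critical, critical and sub-critical ranges follow from
one recursive inequality. Its only tools are H\"older's inequality, Tonelli's theorem
and calculus on lines. The argument also reaches the endpoint of the sub-critical
integrability condition.
\end{abstract}

\section{Introduction}

Since the work of De Giorgi \cite{DeG}, and of Ladyzhenskaya, Solonnikov and Ural'tseva
\cite{LSU} in the parabolic case, local boundedness has been understood as a consequence
of energy inequalities for truncations. For singular equations such as
$u_t=\Delta_p u$ with $p<\frac{2N}{N+2}$, these inequalities must be supplemented by an
integrability assumption \cite{DiB}. Ciani, Henriques, Savchenko and Skrypnik
\cite{CHSS} studied this question in a class which contains the non-negative
subsolutions of doubly nonlinear, double-phase, Orlicz-type and anisotropic equations.
Our purpose is to simplify the proof of their results.

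Let $\Omega\subset\R^N$, $N\ge2$, be open and bounded, and let
$\Omega_T=\Omega\times(0,T]$. For $i=1,\dots,N$ fix $1<p_i\le q_i$ and $m_i,n_i>0$ with
\[
\lambda_i:=m_i(p_i-1)\le\Lambda_i:=n_i(q_i-1).
\]
Put $m:=\min_i\min(m_i,n_i)$, $q:=\max_i q_i$, $\Lambda:=\max_i\Lambda_i$, and
\[
K_{\vec r}(y):=\prod_{i=1}^N(y_i-r_i,y_i+r_i),\qquad
Q_{\vec r,\eta}(y,\tau):=K_{\vec r}(y)\times(\tau-\eta,\tau).
\]
The parabolic part of the energy is measured by
\begin{equation}\label{g}
g(u^m,k^m):=\frac1m\int_{k^m}^{u^m}z^{\frac1m-1}(z-k^m)_+\,dz
=\int_k^u(z^m-k^m)_+\,dz .
\end{equation}

\begin{definition}[\cite{CHSS}]\label{def}
A function $u\ge0$ is in $\PDG(\Omega_T)$, with constant $C>0$, if
\[
u\in C_{loc}(0,T;L^{m+1}_{loc}(\Omega))\cap L^{m+\Lambda}_{loc}(\Omega_T),\qquad
D_i\big(u^{\frac{m+\lambda_i}{p_i}}\big)\in L^{p_i}_{loc}(\Omega_T)\quad(i=1,\dots,N),
\]
and the following holds. Let $Q_{8\vec r,8\eta}(y,\tau)\subset\Omega_T$,
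$K=K_{\vec r}(y)$ and $Q=Q_{\vec r,\eta}(y,\tau)$. Then, for all $k>0$ and all piecewise
smooth $0\le\zeta\le1$ vanishing on $\partial K$,
\begin{equation}\label{energy}
\begin{aligned}
&\sup_{\tau-\eta\le t\le\tau}\int_{K\times\{t\}}g(u^m,k^m)\zeta^q\,dx
+\frac1C\sum_{i=1}^N\iint_Q u^{(m_i-m)(p_i-1)}|D_i(u^m-k^m)_+|^{p_i}\zeta^q\,dxdt\\
&\quad\le\int_{K\times\{\tau-\eta\}}g(u^m,k^m)\zeta^q\,dx
+C\iint_Q g(u^m,k^m)|\zeta_t|\,dxdt\\
&\qquad+C\sum_{i=1}^N\iint_Q u^{(m_i-m)(p_i-1)}(u^m-k^m)_+^{p_i}|D_i\zeta|^{p_i}\,dxdt\\
&\qquad+C\sum_{i=1}^N\iint_Q u^{(n_i-m)(q_i-1)}(u^m-k^m)_+^{q_i}|D_i\zeta|^{q_i}\,dxdt .
\end{aligned}
\end{equation}
\end{definition}

Here ``loc'' refers to compact subsets of $\Omega$ and of $(0,T]$. On $\{u>0\}$, the
derivative $D_i$ of any power of $u$ is obtained from $D_i(u^{(m+\lambda_i)/p_i})$ by
the chain rule.

\subsection*{Novelty and Significance}

The proof in \cite{CHSS} rests on an anisotropic Sobolev embedding with $N$ different
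powers of the function. The embedding produces a fixed exponent of integrability, which
may lie above, at, or below the exponent on the right of \eqref{energy}. This leads to
four cases and three different recursions, one of which requires an interpolation
with $L^s$.

We iterate the integral of $u^s$ itself, where $s$ is the exponent in the hypothesis.
There is then no Sobolev exponent to compare with $s$, so the case distinction and the
interpolation disappear. The anisotropic embedding is not needed either. We also
dispense with the two-sided estimate of $g$, the intermediate sequences of levels, and
the assumption $p<N$ made in \cite{CHSS}.

\subsection*{Main Results}

We keep the notation of \cite{CHSS}:
\[
\frac1p:=\frac1N\sum_{i=1}^N\frac1{p_i},\qquad
\Big|\frac\lambda p\Big|:=\frac1N\sum_{i=1}^N\frac{\lambda_i}{p_i},\qquad
\cL:=\max(1,\Lambda),\qquad
\cM:=p\Big|\frac\lambda p\Big|+(m+1)\frac pN,
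\]
\begin{equation}\label{kappa}
\varkappa_s:=p(s+1-\cL)+N\Big(p\Big|\frac\lambda p\Big|-\cL\Big)
=p(s-m-\cL)+N(\cM-\cL).
\end{equation}
From now on $Q:=Q_{\vec\rho,\theta}(x_0,t_0)$ is any cylinder with
$Q_{8\vec\rho,8\theta}(x_0,t_0)\subset\Omega_T$, and
$\delta Q:=Q_{\delta\vec\rho,\delta\theta}(x_0,t_0)$. Let $(\ell,a)$ run through the
list of $2N+1$ pairs
\[
(1,\theta),\qquad(\lambda_i,\rho_i^{p_i}),\qquad(\Lambda_i,\rho_i^{q_i})
\qquad(i=1,\dots,N),
\]
in which the largest value of $\ell$ is $\cL$. With empty sums equal to zero, set
\begin{equation}\label{HR}
\cH:=\sum_{\ell=\cL}\frac1a,\qquad
\cR:=\sum_{\ell<\cL}\Big(\frac1{a\cH}\Big)^{\frac1{\cL-\ell}} .
\end{equation}

\begin{theorem}\label{th1}
If $\cL\le\cM$, every $u\in\PDG(\Omega_T)$ is locally bounded. If $\cL<\cM$, then
\begin{equation}\label{est1}
\sup_{\frac12Q}u\le
\gamma\Big(\cH^{\frac{N+p}p}\iint_Q u^{m+\cL}\,dxdt\Big)^{\frac p{N(\cM-\cL)}}+\cR,
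\end{equation}
where $\gamma$ depends only on the data.
\end{theorem}

\begin{theorem}\label{th2}
If $\cL\ge\cM$ and $\varkappa_s\ge0$, every
$u\in\PDG(\Omega_T)\cap L^s_{loc}(\Omega_T)$ is locally bounded. If moreover
$\varkappa_s>0$, then
\begin{equation}\label{est2}
\sup_{\frac12Q}u\le
\gamma\Big(\cH^{\frac{N+p}p}\iint_Q u^s\,dxdt\Big)^{\frac p{\varkappa_s}}+\cR,
\end{equation}
where $\gamma$ depends only on the data and $s$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CHSS}, with the endpoint $\varkappa_s=0$ added
to the second one.

\begin{remark}\label{rem}
The estimates differ in three details from those printed in the June 2025 version of
\cite{CHSS}. Section \ref{examples} shows that each of these points needs a correction.

(a) The number $\cH$ is the same as in \cite{CHSS}. Its power $\frac{N+p}p$ is missing
from the statements there, but appears in the proofs and in the explicit formulas.

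(b) For $\Lambda\le1$, the additive term $\cR'$ of \cite{CHSS} is our $\cR$ with
$\theta$ in place of $1/\cH$. For $\Lambda>1$ it is
\begin{align*}
\cR'={}&\sum_{\lambda_i=\Lambda}\Big(\frac{\rho_i^{p_i}}\theta\Big)^{\frac1{\Lambda-1}}
+\sum_{\Lambda_i=\Lambda}\Big(\frac{\rho_i^{q_i}}\theta\Big)^{\frac1{\Lambda-1}}\\
&+\sum_{\lambda_i<\Lambda}\Big(\rho_i^{-p_i}\sum_{\lambda_l=\Lambda}\rho_l^{p_l}
\Big)^{\frac1{\Lambda-\lambda_i}}
+\sum_{\Lambda_i<\Lambda}\Big(\rho_i^{-q_i}\sum_{\Lambda_l=\Lambda}\rho_l^{q_l}
\Big)^{\frac1{\Lambda-\Lambda_i}} .
\end{align*}
Since $1/\cH\le a$ whenever $\ell=\cL$, a termwise comparison gives $\cR\le\cR'$, unless
$\Lambda>\max(1,\lambda_1,\dots,\lambda_N)$. In that case the sum over
$\lambda_l=\Lambda$ is empty, and the estimate with $\cR'$ can fail.

(c) The constant in \eqref{est2} depends on $s$, as does the one produced by the proof
in \cite{CHSS}. This matters only as $\varkappa_s\downarrow0$; see Remark \ref{rem-s}.
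\end{remark}

\subsubsection*{Structure of the Proof}

Integrating \eqref{energy} with respect to the level shows that $\iint u^s$ controls
weighted derivatives of $u$, as well as $\sup_t\int u^{s+1-\cL}$. On each time slice,
H\"older's inequality and integration along lines bound $\int u^s$ in terms of those
derivatives and $\int u^d$, where $d=\sum_i(\cL-\lambda_i)/p_i$. The two estimates close
up when $d\le s+1-\cL$, and this is exactly the condition $\varkappa_s\ge0$.

\subsubsection*{Comparison with known literature}

The ingredients are classical, and our contribution is the way they are combined. The
iteration is De Giorgi's. Integration with respect to the level is used by Liao
\cite[\S2.1]{Liao} to start Moser's iteration in parabolic De Giorgi classes. Lemma
\ref{lem} is Gagliardo's product inequality \cite{Gag}, and applying it to a different
power in each direction is familiar from the theory of anisotropic embeddings; see
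\cite{Tro}. The use of a vanishing tail integral in the limit case is taken from
\cite{CHSS}, which follows \cite{BMS,FS}.

Related proofs separate the ranges of exponents. This is so in \cite{CVV,AV}, and the
recent paper \cite{CSSZ} keeps the scheme of \cite{CHSS}. For sub-critical
$p$-parabolic systems, B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} run a Moser
iteration and then a De Giorgi iteration. These papers include features not treated
here, such as systems, sources and variable exponents. The sub-critical results of
\cite{AV,BDGL,CHSS,CSSZ} all assume the strict integrability condition. For the Cauchy
problem for fast diffusion, boundedness at the critical Lebesgue exponent is known; see
\cite[Chapter 6]{Vaz}.

\medskip\noindent\textbf{Structure of the paper:} Section \ref{aux} proves the one lemma
we need, and Section \ref{proof} proves both theorems. The examples in Section
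\ref{examples} concern the form of the statements and are not used in the proof.

\section{Auxiliary material}\label{aux}

\begin{lemma}[Gagliardo]\label{lem}
Let $f_1,\dots,f_N\ge0$ be measurable on $\R^N$, and suppose that $f_i$ belongs to
$W^{1,1}(\R)$ on almost every line parallel to the $x_i$-axis. Then
\[
\Big\|\prod_{i=1}^N f_i^{\frac1N}\Big\|_{L^{\frac N{N-1}}(\R^N)}
\le\prod_{i=1}^N\Big(\int_{\R^N}|D_if_i|\,dx\Big)^{\frac1N}.
\]
\end{lemma}

\begin{proof}
Almost everywhere $f_i\le G_i:=\int_\R|D_if_i|\,dx_i$, and $G_i$ does not depend on
$x_i$. Integrate $\prod_iG_i^{1/(N-1)}$ in $x_1,\dots,x_N$ successively. At the $n$-th
step the $n$-th factor is constant in $x_n$, and H\"older's inequality with $N-1$ equal
exponents moves the integral inside each of the other factors. The final bound is
$\prod_i\big(\int_{\R^N}|D_if_i|\,dx\big)^{1/(N-1)}$. Raise it to the power
$\frac{N-1}N$.
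\end{proof}

\subsection{Notation}

The data are $N$, $C$ and the numbers $m_i,n_i,p_i,q_i$. The letter $\gamma$ stands for
positive constants that depend only on the data and $s$. Suprema of $u$ are essential
suprema, and $A(t):=\{x:(x,t)\in A\}$. For $k>0$ we set
\[
H(k):=\frac{k^{1-\cL}}\theta+\sum_{i=1}^N\frac{k^{\lambda_i-\cL}}{\rho_i^{p_i}}
+\sum_{i=1}^N\frac{k^{\Lambda_i-\cL}}{\rho_i^{q_i}}
=\sum_{(\ell,a)}\frac{k^{\ell-\cL}}a .
\]
This function is non-increasing. By \eqref{HR}, each of its terms is at most
$2^{\cL}\cH$ when $k\ge\cR/2$, so
\begin{equation}\label{Hk}
H(k)\le c_0\cH\quad\text{for }k\ge\cR/2,\qquad c_0:=(2N+1)2^{\cL}.
\end{equation}

\section{Local Boundedness: Proof of Theorems \ref{th1} and \ref{th2}}\label{proof}

Both theorems follow from one criterion.

\begin{proposition}\label{prop}
Let $u\in\PDG(\Omega_T)$, $s\ge m+\cL$ and $\varkappa_s\ge0$. There is $\nu>0$,
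depending only on the data and $s$, such that if $k>0$ and
\begin{equation}\label{small}
k^{-\frac{\varkappa_s}p}\,H(k)^{\frac{N+p}p}\iint_{Q\cap\{u>k\}}u^s\,dxdt\le\nu,
\end{equation}
then $u\le2k$ almost everywhere in $\frac12Q$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}

Write $H=H(k)$, and for $j=0,1,\dots$ set
\[
k_j:=(2-2^{-j})k,\qquad Q_j:=\tfrac{1+2^{-j}}2\,Q,\qquad
A_j:=Q_j\cap\{u>k_j\},\qquad y_j:=\iint_{A_j}u^s\,dxdt .
\]
Fix $j$. The ratio $\vartheta:=k_j/k_{j+1}$ satisfies
$\frac12\le\vartheta\le1-2^{-j-2}$. Take a smooth $0\le\zeta\le1$ which equals $1$ on
$Q_{j+1}$, vanishes near the bottom and the lateral boundary of $Q_j$, and satisfies
$|\zeta_t|\le\gamma2^j/\theta$ and $|D_i\zeta|\le\gamma2^j/\rho_i$. Finally, put
\[
d_i:=\frac{\cL-\lambda_i}{p_i}\ge0,\qquad d:=\sum_{i=1}^Nd_i,\qquad
X_i:=\frac{|D_iu|}{u^{1+d_i}}\quad\text{on }\{u>0\}.
\]
The definition of $\varkappa_s$ then reads
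\begin{equation}\label{d}
d=s+1-\cL-\frac{\varkappa_s}p .
\end{equation}

\subsubsection*{Step 1. Integration with respect to the level}

Apply \eqref{energy} in $Q_j$ at a level $h\ge k_j$. All integrands vanish outside
$\{u>h\}$. On this set the $i$-th gradient integrand equals
$m^{p_i}u^{m+\cL}X_i^{p_i}\zeta^q$. Since $g(u^m,h^m)\le u^{m+1}$ and
$(u^m-h^m)_+\le u^m$, the integrands on the right add up to at most
$\gamma2^{jq}H(u)u^{m+\cL}$, and $H(u)\le H$. Hence, for every $t$,
\begin{equation}\label{level}
\begin{aligned}
\int_{A_{j+1}(t)}g(u^m,h^m)\,dx
&+\sum_{i=1}^N\iint_{Q_j\cap\{u>h\}}u^{m+\cL}X_i^{p_i}\zeta^q\,dxdt\\
&\le\gamma2^{jq}H\iint_{Q_j\cap\{u>h\}}u^{m+\cL}\,dxdt .
\end{aligned}
\end{equation}
Let $\sigma:=s-m-\cL\ge0$. Let $\mu$ be the measure on $[k_j,\infty)$ which consists of
a mass $k_j^\sigma$ at $k_j$ and the density $\sigma h^{\sigma-1}$, so that
\[
\mu([k_j,z))=z^\sigma\qquad\text{for }z>k_j.
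\]
Integrate \eqref{level} against $d\mu(h)$. By Tonelli's theorem, the double integrals
become integrals over $A_j$ with $u^s$ in place of $u^{m+\cL}$. For the first term, note
that $g(u^m,h^m)$ is non-increasing in $h$, and that $\vartheta u>k_j$ on $A_{j+1}$. On
this set, \eqref{g} therefore gives
\[
\int g(u^m,h^m)\,d\mu(h)\ge(\vartheta u)^\sigma g\big(u^m,(\vartheta u)^m\big)
=\vartheta^\sigma u^{s+1-\cL}\int_\vartheta^1(z^m-\vartheta^m)\,dz
\ge\frac{u^{s+1-\cL}}{\gamma4^j},
\]
because $z^m-\vartheta^m\ge m2^{-m}(z-\vartheta)$ on $[\vartheta,1]$. We conclude that
\begin{equation}\label{weighted}
\sup_t\int_{A_{j+1}(t)}u^{s+1-\cL}\,dx
+\sum_{i=1}^N\iint_{A_j}u^sX_i^{p_i}\zeta^q\,dxdt\le\gamma2^{j(q+2)}Hy_j .
\end{equation}

\subsubsection*{Step 2. One function for each direction}

Define
\[
f_i:=u^{s-d_i}\Big(1-\frac{k_j}u\Big)\zeta^q\quad\text{on }A_j,\qquad
f_i:=0\quad\text{elsewhere}.
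\]
In $Q_j$, this is $\zeta^q$ times a locally Lipschitz, piecewise $C^1$ function of
$u^{(m+\lambda_i)/p_i}$. On almost every segment of $Q_j$ parallel to the $x_i$-axis,
$u^{(m+\lambda_i)/p_i}$ is a Sobolev function of one variable, hence bounded. So the
chain rule applies on these segments, and the functions $f_i(\cdot,t)$ are admissible in
Lemma \ref{lem} for almost every $t$. We have $D_if_i=0$ almost everywhere outside
$A_j$, while on $A_j$
\[
|D_if_i|\le\gamma u^s\Big(X_i\zeta^q+2^j\frac{u^{-d_i}}{\rho_i}\Big)
\le\gamma H^{\frac1{p_i}}u^s\Big(\frac{X_i^{p_i}\zeta^q}H+2^j\Big).
\]
Here we used $X_i\le H^{1/p_i}(1+X_i^{p_i}/H)$ and
$(u^{-d_i}/\rho_i)^{p_i}\le H(u)\le H$. By \eqref{weighted},
\begin{equation}\label{Df}
\iint|D_if_i|\,dxdt\le\gamma2^{j(q+2)}H^{\frac1{p_i}}y_j .
\end{equation}

\subsubsection*{Step 3. The recursion}

On $A_{j+1}$ we have $\zeta=1$, $1-k_j/u\ge2^{-j-2}$ and $u>k$. By \eqref{d} and
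$\varkappa_s\ge0$, it follows that
\[
u^s\le2^{j+2}u^{\frac dN}\prod_{i=1}^Nf_i^{\frac1N}
\le2^{j+2}\big(k^{-\frac{\varkappa_s}p}u^{s+1-\cL}\big)^{\frac1N}
\prod_{i=1}^Nf_i^{\frac1N}\qquad\text{on }A_{j+1}.
\]
H\"older's inequality and Lemma \ref{lem} give, for almost every $t$,
\[
\int_{A_{j+1}(t)}u^s\,dx\le2^{j+2}
\Big(k^{-\frac{\varkappa_s}p}\int_{A_{j+1}(t)}u^{s+1-\cL}\,dx\Big)^{\frac1N}
\prod_{i=1}^N\Big(\int_{\R^N}|D_if_i|\,dx\Big)^{\frac1N}.
\]
Bound the first bracket by \eqref{weighted}. Then integrate in $t$, using H\"older's
inequality for the product and \eqref{Df}. Since $\prod_iH^{1/(Np_i)}=H^{1/p}$, we
obtain
\begin{equation}\label{rec}
y_{j+1}\le\gamma_1b^j
\Big(k^{-\frac{\varkappa_s}p}H^{\frac{N+p}p}y_j\Big)^{\frac1N}y_j,
\qquad b:=2^{2q+5},
\end{equation}
where $\gamma_1$ depends only on the data and $s$.

Choose $\nu:=(\gamma_1b^N)^{-N}$. If $y_j\le b^{-Nj}y_0$, then \eqref{small} and
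\eqref{rec} give $y_{j+1}\le\gamma_1\nu^{1/N}y_j=b^{-N}y_j$. By induction
$y_j\le b^{-Nj}y_0\to0$. The set $\frac12Q\cap\{u>2k\}$ lies in every $A_j$, so it has
measure zero. \qed

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

For Theorem \ref{th1} take $s=m+\cL$. Then $u\in L^s(Q)$ by Definition \ref{def}, and
$\varkappa_s=N(\cM-\cL)\ge0$ by \eqref{kappa}. Under the hypotheses of Theorem
\ref{th2}, \eqref{kappa} gives $s\ge m+\cL$. So in both theorems $u\in L^s(Q)$ and
Proposition \ref{prop} applies.

As $k\to\infty$, the integral in \eqref{small} tends to zero, and the factor in front of
it does not increase. Thus \eqref{small} holds for large $k$, and $u$ is bounded in
$\frac12Q$. Since $Q$ is arbitrary, $u$ is locally bounded.

Now let $\varkappa_s>0$. We may assume $\iint_Qu^s\,dxdt>0$. By \eqref{Hk}, condition
\eqref{small} holds for
\[
k=\Big(\frac{(c_0\cH)^{\frac{N+p}p}}\nu\iint_Qu^s\,dxdt\Big)^{\frac p{\varkappa_s}}
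+\frac\cR2 .
\]
The bound $u\le2k$ is \eqref{est2}, and for $s=m+\cL$ it is \eqref{est1}. \qed

\begin{remark}\label{rem-s}
The exponent $s$ enters $\gamma_1$ only through $\vartheta^{-\sigma}\le2^s$ in Step 1,
and through a factor at most $s+1$ when $f_i$ is differentiated. Hence \eqref{est2}
holds with $\gamma=2\gamma_0^{ps/\varkappa_s}$, where $\gamma_0$ depends only on the
data. In particular, $\gamma$ can be taken independent of $s$ in the range
$\varkappa_s\ge1$.
\end{remark}

\section{Examples}\label{examples}

For equations whose subsolutions belong to $\PDG(\Omega_T)$, see
\cite[Section 4]{CHSS}. Here we justify Remark \ref{rem} and show that the condition
$\varkappa_s\ge0$ cannot be relaxed in general. Throughout, $m_i=n_i=1$, $p_i=p$,
$q_i=q$ and $\rho_i=\rho$.

\subsection{Constants and the form of the estimates}

Positive constants satisfy \eqref{energy} with $C=q$. Let $N=3$ and $p=2$, so that
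$\cM=\frac73$.

First take $q=2$, $\theta=\rho^2$ and $u\equiv1$. Then $\cL=1$, $\cR=\cR'=0$, and
$\cH\iint_Qu^2\,dxdt=56\rho^3\to0$ as $\rho\to0$. So \eqref{est1} fails if
$\cH^{(N+p)/p}$ is replaced by $\cH$.

Next take $q=3$, $\theta$ fixed and $u\equiv\rho^2$. Then $\cL=2$, $\cH=3\rho^{-3}$ and
$\cR'=3\rho^3/\theta$. With $\cR'$ in place of $\cR$, \eqref{est1} would give
$\rho^2\le\gamma\theta^2\rho^3+3\rho^3/\theta$, which is false for small $\rho$.

\subsection{The critical $p$-Laplacian}

Let $N\ge3$ and $p=q=\frac{2N}{N+2}$, so that $\cL=\cM=1$ and $\varkappa_s=p(s-2)$. The
Aubin--Talenti function $U(x)=(1+|x|^{p/(p-1)})^{-N/2}$ lies in $L^2(\R^N)$ and
satisfies $-\Delta_pU=c_NU$ with $c_N>0$; see \cite{Tal}. For $B,\varepsilon>0$, the
function
\[
u_\varepsilon(x,t):=B\,(T-t)^{\frac1{2-p}}\,\varepsilon^{-\frac N2}U(x/\varepsilon)
\]
solves $u_t=\beta\Delta_pu$ with $\beta=B^{2-p}/((2-p)c_N)$. Testing with
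$(u_\varepsilon-k)_+\zeta^p$ shows that it belongs to $\PDG(\Omega_T)$, with $C$
independent of $\varepsilon$.

Fix $Q$ with $x_0=0$. The $L^2(\R^N)$ norm of $u_\varepsilon(\cdot,t)$ does not depend
on $\varepsilon$, so we can fix $B$ with
$\cH^{(N+p)/p}\iint_Qu_\varepsilon^2\,dxdt\le\frac12$ for all $\varepsilon$. If $\gamma$
in \eqref{est2} were independent of $s$, letting $s\downarrow2$ would give
$\sup_{\frac12Q}u_\varepsilon\le\cR$. This is false for small $\varepsilon$.

Choosing instead $B$ with $\beta=1$, we see that the $L^2$ norm does not control the
supremum of solutions of $u_t=\Delta_pu$ at this exponent, a question raised in
\cite[\S1.2]{BDGL}.

\subsection{The sub-critical $p$-Laplacian}

Let $1<p=q<\frac{2N}{N+2}$ and $0\in\Omega$. For a suitable $c>0$, the function
\[
u(x,t)=c\Big(\frac{T-t}{|x|^p}\Big)^{\frac1{2-p}}
\]
is an unbounded local weak solution of $u_t=\Delta_pu$; see \cite[\S1.2]{BDGL}. It
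belongs to $L^s_{loc}(\Omega_T)$ exactly when $\varkappa_s=ps+N(p-2)<0$. For this
equation, Theorem \ref{th2} therefore gives the exact range of $s$.

\begin{thebibliography}{99}

\bibitem{AV} P. Ambrosio, M. Vestberg, Boundedness and contractive estimates for
orthotropic, widely degenerate, doubly nonlinear diffusion equations, arXiv:2609.15360
(2026).

\bibitem{BMS} L. Boccardo, P. Marcellini, C. Sbordone, $L^\infty$-regularity for
variational problems with sharp nonstandard growth conditions, Boll. Un. Mat. Ital. A
(7) 4 (1990), 219--225.

\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, Regularity theory for
sub-critical $p$-parabolic systems with measurable coefficients, arXiv:2601.08466
(2026).

\bibitem{CHSS} S. Ciani, E. Henriques, M. O. Savchenko, I. I. Skrypnik, Parabolic De
Giorgi classes with doubly nonlinear, nonstandard growth: local boundedness under exact
integrability assumptions, arXiv preprint, June 2025.

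\bibitem{CSSZ} S. Ciani, M. O. Savchenko, I. I. Skrypnik, Y. S. Zozulia, On the local
boundedness of weak solutions to doubly nonlinear equations with variable exponents,
arXiv:2611.23458 (2026).

\bibitem{CVV} S. Ciani, V. Vespri, M. Vestberg, Boundedness, ultracontractive bounds and
optimal evolution of the support for doubly nonlinear anisotropic diffusion,
arXiv:2306.17152 (2023).

\bibitem{DeG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali
degli integrali multipli regolari, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Natur. 3
(1957), 25--43.

\bibitem{DiB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.

\bibitem{FS} N. Fusco, C. Sbordone, Local boundedness of minimizers in a limit case,
Manuscripta Math. 69 (1990), 19--25.

\bibitem{Gag} E. Gagliardo, Propriet\`a di alcune classi di funzioni in pi\`u variabili,
Ricerche Mat. 7 (1958), 102--137.

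\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and
Quasilinear Equations of Parabolic Type, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{Liao} N. Liao, Remarks on parabolic De Giorgi classes, arXiv:2004.14324 (2020).

\bibitem{Tal} G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110
(1976), 353--372.

\bibitem{Tro} M. Troisi, Teoremi di inclusione per spazi di Sobolev non isotropi,
Ricerche Mat. 18 (1969), 3--24.

\bibitem{Vaz} J. L. V\'azquez, Smoothing and Decay Estimates for Nonlinear Diffusion
Equations, Oxford University Press, 2006.

\end{thebibliography}
\end{document}
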